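\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{mlem}[theo]{Main Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Picard Constants of Algebroid Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\section{Introduction}

A nonconstant meromorphic function on the plane omits at most two values.
On a Riemann surface $R$ which covers the plane with $n$ sheets, the
corresponding bound is $2n$, by the classical theory of algebroid
functions (see Selberg (\cite{Se})). How many values can really be
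omitted depends on $R$. Ozawa (\cite{Oz1}) therefore introduced in 1965
the {\it Picard constant}
$$P(R)=\max_y \, p(y),$$
where $y$ runs over the nonconstant meromorphic functions on $R$ and
$p(y)$ is the number of values omitted by $y$. It is an obstruction to
holomorphic maps, since a nonconstant map $R\to R'$ forces
$P(R)\geq P(R')$. Ozawa's problem is to compute $P(R)$ when $R$ is given
as the Riemann surface of an $n$-valued algebroid function $y$. Clearly
$P(R)\geq p(y)$. The difficulty is to decide whether some other function
on $R$ omits more values than $y$ does.

Ozawa (\cite{Oz2}) described the two-sheeted surfaces with $P(R)=4$.
Hiromi and Niino (\cite{HN}) and Aogai (\cite{Ao}) treated regularly
branched surfaces. For arbitrary branching, Ozawa and Sawada
(\cite{OS1}, \cite{OS2}) studied the cases $n=3$, $p(y)=5$ and $n=4$,$p(y)=7$ by comparing discriminants. Their work was continued by Sawada
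and Tohge (\cite{ST}) and by Niino and Tohge (\cite{NT}), and Sawada
(\cite{Sa1}) completed the proof that $n=3$ and $p(y)=5$ imply $P(R)=5$.
For general $n$ the closest work known to us is that of Sawada
(\cite{Sa2}), who described the surfaces with $p(y)\geq n+1$ and
determined their Picard constants under additional conditions.

In this paper we prove that, for every $n$,
$$p(y)\geq n+2 \quad \mbox{implies} \quad P(R)=p(y),$$
with no condition on the growth, the branching or the discriminant. For
every $n\geq 2$ the implication fails with $n+1$ in place of $n+2$. If
$p(y)\geq n+3$, then $y$ is even the only extremal function, up to
M\"obius transformations. In the borderline case $p(y)=n+1$ we show that
$P(R)$ is either $2n$ or at most $n+3$, and we give an exact criterion for
the first alternative. The same results hold for values which are taken
finitely often. Our method says nothing about surfaces on which every
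function omits at most $n$ values.

In section 1 we attach to two functions with many exceptional values an
algebraic curve with at most $2n$ marked points. This step rests on Borel's
theorem and on the degeneracy theorem of Noguchi, Winkelmann and Yamanoi
(\cite{NWY}) for finite covers of semi-abelian varieties. In section 2 we
prove a sharp inequality for the number of fibers of two functions on a
curve which can lie in a given finite set. It takes the place of the
comparison of discriminants, and it is the new ingredient of the proof.
In section 3 we state the results precisely, give the examples which show
that they are sharp, and complete the proofs.

\section{Algebroid surfaces and algebraic tori}

\subsection{Algebroid surfaces}

Let $n\geq 2$. An {\it $n$-sheeted algebroid surface} is a connected
Riemann surface $R$ with a proper holomorphic map $\pi:R\to\C$ of degree
$n$. We write $z$ for the coordinate on $\C$, $\M$ for the field of
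meromorphic functions on $\C$ and $\M(R)\supset\M$ for that on $R$.
Every $y\in\M(R)$ is a root of its {\it characteristic polynomial}
\begin{equation}\label{char}
F_y(Y)=\prod_{x\in\pi^{-1}(z)}(Y-y(x))\in\M[Y],
\end{equation}
where the points $x$ are counted with multiplicity. Conversely, an
irreducible polynomial of degree $n$ over $\M$ defines an $n$-sheeted
algebroid surface.

Let $y\in\M(R)$ be nonconstant. A value $a\in\PP^1$ is {\it omitted} by
$y$ if $y^{-1}(a)$ is empty, and {\it exceptional} for $y$ if $y^{-1}(a)$
is finite. We call $y$ {\it transcendental} if it is not algebraic over
$\C(z)$.

Let $E$ be the multiplicative group of entire functions $u$ without zeros
such that $u(0)=1$. It is torsion free, and each $u\in E$ has a unique
$m$-th root $u^{1/m}\in E$ for every $m\geq1$. We put
$$K=\C(z)(E)\subset\M .$$

\begin{lem}\label{coef}
Let $y\in\M(R)$ be nonconstant, and let $A$ be a set of at least $n+1$
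exceptional values of $y$ with $\infty\in A$.
\begin{itemize}
\item[a)] For $a\in A\setminus\{\infty\}$ we have $F_y(a)\in\C(z)^*E$.
The coefficients of $F_y$ lie in the ring $\C(z)[E]$.
\item[b)] If the values in $A$ are omitted, then $y$ is transcendental.
\end{itemize}
\end{lem}

\noindent{\bf Proof for a) }
By equation (\ref{char}), the function $F_y(a)$ has finitely many zeros
and poles, which is the first assertion. Let $a_1,\dots,a_n\in A$ be
distinct and finite. Since $F_y$ is monic of degree $n$,
\begin{equation}\label{lagr}
F_y(Y)=\prod_{j=1}^n(Y-a_j)+\sum_{j=1}^nF_y(a_j)
\prod_{k\neq j}\frac{Y-a_k}{a_j-a_k}.
\end{equation}
This gives the second assertion.

\noindent{\bf Proof for b) }
Now the $F_y(a_j)$ are entire and have no zeros. If $y$ were algebraic
over $\C(z)$, they would be algebraic too, hence constant. By equation
(\ref{lagr}), $y$ would be constant. \qed

\subsection{The field generated by the exponentials}

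We quote two theorems. The first is due to Borel (\cite{Bo}).

\begin{theo}\label{borel}
Finitely many entire functions without zeros, no two of which are
proportional, are linearly independent over $\C$.
\end{theo}

\begin{theo}[see \cite{NWY}, \cite{Ka}]\label{nwy}
Let $V$ be a normal irreducible variety and $V\to(\C^*)^s$ a finite
surjective morphism. If there is a holomorphic map $\C\to V$ with Zariski
dense image, then the morphism is \'etale.
\end{theo}

\noindent
Indeed, by the Main Theorem of \cite{NWY} the logarithmic Kodaira
dimension of $V$ is not positive. By Kawamata's structure theorem
(\cite{Ka}) for finite covers of semi-abelian varieties it is then zero,
and the cover is \'etale.

The following proposition restates these theorems in the form we need. We
claim no novelty for it. Closely related statements on roots of
exponential polynomials were proved by Guo, Sun and Wang (\cite{GSW}).

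\begin{prop}\label{closed} $ $
\begin{itemize}
\item[a)] If $u_1,\dots,u_s\in E$ are multiplicatively independent, then
$z,u_1,\dots,u_s$ are algebraically independent over $\C$.
\item[b)] The field $K$ is algebraically closed in $\M$.
\item[c)] An irreducible polynomial over $K$ stays irreducible over $\M$.
In particular, an element of $\M(R)$ which is algebraic over $K$ has
degree at most $n$ over $K$.
\end{itemize}
\end{prop}

\noindent{\bf Proof for a) }
Substitute $z=e^\zeta$, and put $t_0=e^\zeta$ and $t_j=u_j(e^\zeta)$. A
function $z^ku(z)$ with $k\in\Z$ and $u\in E$ is constant only if $k=0$
and $u=1$. So distinct monomials in $t_0,\dots,t_s$ are not proportional,
and Theorem \ref{borel} applies.

\noindent{\bf Proof for b) }
Let $f\in\M$ be algebraic over $K$. Finitely generated subgroups of $E$
are free, so $f$ is algebraic over $\C(z,u_1,\dots,u_s)$ with $u_j$ as in
a). Put $h(\zeta)=f(e^\zeta)$. By a), the ring
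$\C[t_0^{\pm1},\dots,t_s^{\pm1}]$ is the coordinate ring of a torus $T$.
Let $V$ be the normalization of $T$ in the field $\C(T)(h)$.

The regular functions on $V$ are meromorphic functions of $\zeta$ which
are integral over the ring of entire functions. Hence they are entire.
This inclusion of rings defines a holomorphic map $\C\to V$ with Zariski
dense image. By Theorem \ref{nwy}, the cover $V\to T$ is \'etale, so it is
dominated by the $m$-th power map of $T$ for some $m$. The minimal
polynomial of $h$ over $\C(T)$ therefore splits in the Galois extension
$$\C\big(e^{\zeta/m},\,u_1^{1/m}(e^\zeta),\dots,u_s^{1/m}(e^\zeta)\big)$$
of $\C(T)$, and so $h$ lies in this field. The translation
$\zeta\mapsto\zeta+2\pi i$ multiplies the first generator by a primitive
$m$-th root of unity. It fixes the other generators and $h$. It follows
that $f\in\C(z,u_1^{1/m},\dots,u_s^{1/m})\subset K$.

\noindent{\bf Proof for c) }
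The coefficients of a monic factor over $\M$ of a polynomial over $K$ are
algebraic over $K$, so they lie in $K$ by b). The last assertion follows
because every element of $\M(R)$ has degree at most $n$ over $\M$. \qed

Our examples will all be of the following kind.

\begin{lem}\label{ex}
Let $\varphi$ be a rational function of degree $n$ with a simple zero or a
simple pole on $\PP^1$. Let $H$ be a nonconstant entire function.
\begin{itemize}
\item[a)] The equation $\varphi(y)=e^H$ is irreducible over $\M$. So it
defines an $n$-sheeted algebroid surface, which we denote by
$R(\varphi,H)$.
\item[b)] Let $y$ satisfy this equation on an $n$-sheeted algebroid
surface. Then $y$ omits the zeros and poles of $\varphi$, and it takes
every other value infinitely often.
\end{itemize}
\end{lem}

\noindent{\bf Proof for a) }
Write $\varphi=P/Q$ in lowest terms. By Proposition \ref{closed} c) it
suffices to prove that $P(Y)-e^HQ(Y)$ is irreducible over
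$\C(z)(\Gamma)$, for every finitely generated group $\Gamma\subset E$
containing $e^{H-H(0)}$. Write $e^H=ct^m$, where $c\in\C^*$, $m\geq1$ and
$t$ belongs to a basis of $\Gamma$. The field $\C(z)(\Gamma)$ is purely
transcendental over $\C(t)$, so we may work over $\C(t)$. As $\varphi$ has
a simple zero or pole, $ct^m-\varphi(Y)$ is irreducible over $\C(Y)$. Now
the assertion follows from Gauss's lemma.

\noindent{\bf Proof for b) }
By a), the polynomial $F_y$ is proportional to $P-e^HQ$. So the values of
$y$ over a point $z$ are exactly the solutions of $\varphi(Y)=e^{H(z)}$.
By Picard's theorem, $e^H$ takes every value in $\C^*$ infinitely often.
\qed

\subsection{Reduction to an algebraic curve}

\begin{prop}\label{model}
For $i=1,2$, let $y_i\in\M(R)$ be transcendental, and let $A_i$ be a
finite set of at least $n+1$ exceptional values of $y_i$.
\begin{itemize}
\item[a)] We have $|A_i|\leq 2n$.
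\item[b)] If $|A_1|+|A_2|\geq 2n+3$, then $y_1$ and $y_2$ are
algebraically dependent over $\C$.
\item[c)] Suppose that $y_1$ and $y_2$ are algebraically dependent over
$\C$, and let $X$ be the compact Riemann surface with function field
$\C(y_1,y_2)$. Then the subset $y_1^{-1}(A_1)\cup y_2^{-1}(A_2)$ of $X$
has at most $2n$ points.
\end{itemize}
\end{prop}

\noindent
Part a) is the classical bound. All three parts come from one
construction, which we give first. After M\"obius transformations we may
assume that $\infty\in A_1\cap A_2$.

By Lemma \ref{coef} a), the functions $y_1,y_2$ are algebraic over $K$.
Choose $c\in\C$ such that $\theta=y_1+cy_2$ generates $K(y_1,y_2)$ over
$K$. By Proposition \ref{closed} c), it has degree at most $n$ over $K$.
Only finitely many elements of $K$ occur in its minimal polynomial, in
the expressions of $y_1,y_2$ as polynomials in $\theta$, and in $F_{y_1}$,
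$F_{y_2}$. So we can choose multiplicatively independent
$u_1,\dots,u_s\in E$ and a finite set $\Sigma\subset\C$ such that the
variety
$$W=(\C\setminus\Sigma)\times(\C^*)^s,$$
with coordinates $z,u_1,\dots,u_s$, has the following properties:
\begin{itemize}
\item[1)] the coefficients of $F_{y_1}$ and $F_{y_2}$ lie in the
coordinate ring $\C[W]$;
\item[2)] $F_{y_i}(a)$ is a unit of $\C[W]$ for all
$a\in A_i\setminus\{\infty\}$;
\item[3)] the field $\C(W)(y_1,y_2)$ has degree at most $n$ over $\C(W)$.
\end{itemize}
Here $\C[W]$ is a subring of $\M$ by Proposition \ref{closed} a).

Let $V$ be the irreducible affine variety with coordinate ring
$\C[W][y_1,y_2]\subset\M(R)$. By 1) and 3), the projection $\rho:V\to W$
is finite and surjective of degree at most $n$. Since $W$ is normal, each
fiber of $\rho$ has at most $n$ points. Moreover, $y_i-a$ divides
$F_{y_i}(a)$ in $\C[V]$. So by 2) the function $y_i$ is a morphism
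$V\to\PP^1\setminus A_i$.

The derivations $D_j=u_j\,\partial/\partial u_j$ extend to $\C(V)$. Since
$y_i$ is not algebraic over $\C(z)$, the vector $(D_1y_i,\dots,D_sy_i)$ is
not identically zero. Let $V^0\subset V$ be the dense Zariski open set on
which $\rho$ is \'etale and both of these vectors are nonzero.

\begin{lem}\label{curve}
For every $x\in V^0$ there are a compact Riemann surface $C$, a set
$S\subset C$ with $|S|\leq2n$, and a morphism $C\setminus S\to V$ whose
image contains $x$, such that $y_1$ and $y_2$ pull back to nonconstant
functions on $C$. On $C$ we have $y_i^{-1}(A_i)\subset S$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{curve} }
Choose $\lambda\in\Z^s$ with $\sum_j\lambda_jD_jy_i(x)\neq0$ for $i=1,2$.
If $\rho(x)=(z_0,c_1,\dots,c_s)$, consider
$$\C^*\to W\,;\quad
\tau\mapsto(z_0,c_1\tau^{\lambda_1},\dots,c_s\tau^{\lambda_s}).$$
The fiber product $\C^*\times_WV$ is finite over $\C^*$, with at most $n$
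points in each fiber, and it is \'etale over $\C^*$ at $(1,x)$. Let
$C\setminus S$ be the normalization of its irreducible component through
$(1,x)$, and let $C$ be the smooth compactification. Then $\tau$ has
degree at most $n$ on $C$, and $S=\tau^{-1}\{0,\infty\}$. So $|S|\leq2n$.
The functions $y_i$ are nonconstant on $C$ by the choice of $\lambda$, and
they omit $A_i$ on $C\setminus S$ because they do so on $V$. \qed

\noindent{\bf Proof for Proposition \ref{model} a) }
The map $y_i:C\to\PP^1$ is surjective, so $|A_i|\leq|S|\leq2n$.

\noindent{\bf Proof for b) }
Fix $x\in V^0$ and take $(C,S)$ as in Lemma \ref{curve}. The functions
$y_1-a$ and $y_2-b$, for finite $a\in A_1$ and $b\in A_2$, form a list of
$|A_1|+|A_2|-2\geq2n+1$ functions on $C$. Their divisors have degree zero
and support in $S$, so they lie in a group of rank at most $2n-1$. Hence
the integer vectors $(k,l)$ for which
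\begin{equation}\label{mult}
\prod_a(y_1-a)^{k_a}\Big/\prod_b(y_2-b)^{l_b}\quad\mbox{is constant on }C
\end{equation}
form a group of rank at least two. Let $(k,l)$ and $(k',l')$ be
independent elements of this group. As $y_1$ and $y_2$ are nonconstant,
an element of the group vanishes as soon as one of its two components
does. So $k,k'$ are independent, and so are $l,l'$. The rational functions
$$\varphi_1(Y)=\frac{\sum_a k'_a/(Y-a)}{\sum_a k_a/(Y-a)},\qquad
\varphi_2(Y)=\frac{\sum_b l'_b/(Y-b)}{\sum_b l_b/(Y-b)}$$
are therefore nonconstant. We take the logarithmic differentials of the two
relations (\ref{mult}) and divide one by the other. This eliminates both
the constants and the differentials $dy_i$, and gives
\begin{equation}\label{free}
\varphi_1(y_1)=\varphi_2(y_2)
\end{equation}
as maps $C\to\PP^1$. In particular, equation (\ref{free}) holds at $x$.

As $x$ varies, only countably many pairs $(\varphi_1,\varphi_2)$ can
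occur. Since $V^0$ is not a countable union of proper subvarieties, one of
the equations (\ref{free}) holds identically on $V$, and hence in $\M(R)$.

\noindent{\bf Proof for c) }
The closure of the image of $(y_1,y_2):V\to\PP^1\times\PP^1$ is an
irreducible curve with normalization $X$. For any $(C,S)$ as in Lemma
\ref{curve} we thus get a nonconstant, hence surjective, map $C\to X$
compatible with $y_1$ and $y_2$. The preimage in $C$ of the set in question
is contained in $S$. \qed

\section{Two functions on a compact Riemann surface}

\subsection{The Main Lemma}

In this section $X$ is a compact Riemann surface whose function field is
generated by two nonconstant functions $y_1$ and $y_2$. We denote their
degrees by $e_1,e_2$ and the genus of $X$ by $g$. We fix finite sets
$A_1,A_2\subset\PP^1$ and put
$$S=y_1^{-1}(A_1)\cup y_2^{-1}(A_2),\qquad \sigma=|A_1|+|A_2|-|S|.$$

\begin{mlem}\label{main} $ $
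\begin{itemize}
\item[a)] If neither of $y_1,y_2$ is a rational function of the other,
then
$$|A_1|+|A_2|\leq|S|+4.$$
\item[b)] If equality holds in a), then $|A_1|$ and $|A_2|$ are equal or
are both even.
\item[c)] If $|A_1|\geq3$ and $|A_2|\geq|S|$, then $y_1$ is a rational
function of $y_2$.
\end{itemize}
\end{mlem}

\noindent
The bound in a) depends neither on the genus nor on the degrees. We first
show that a large value of $\sigma$ forces $y_1$ and $y_2$ to have a common
quotient. We then compare three Hurwitz formulas over this quotient.

\subsection{The common quotient}

\begin{lem}\label{quot}
Assume that $\sigma\geq2$.
\begin{itemize}
\item[a)] There is a nonconstant function $w=\psi_1(y_1)=\psi_2(y_2)$,
with $\psi_1,\psi_2$ rational, such that $\C(y_1)\cap\C(y_2)=\C(w)$.
\item[b)] The set
$B=\{b\in\PP^1:\psi_1^{-1}(b)\subset A_1,\ \psi_2^{-1}(b)\subset A_2\}$
has at least $\sigma$ elements.
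\item[c)] We have
$\sigma\leq|\psi_1^{-1}(B)|+|\psi_2^{-1}(B)|-|w^{-1}(B)|$.
\end{itemize}
\end{lem}

\noindent{\bf Proof for a) }
We regard $\Q^{A_i}$ and $\Q^S$ as spaces of divisors with rational
coefficients. Let $L$ be the kernel of
\begin{equation}\label{map}
\Q^{A_1}\oplus\Q^{A_2}\to\Q^S\,;\quad
(\Delta_1,\Delta_2)\mapsto y_1^*\Delta_1-y_2^*\Delta_2 .
\end{equation}
Then $\dim L\geq\sigma$. On $L$ we have
$e_1\deg\Delta_1=e_2\deg\Delta_2$. So the subspace $L_0\subset L$ on which
both degrees vanish has codimension at most one, and $L_0\neq0$. For a
nonzero integral element of $L_0$ we can write $\Delta_i$ as the divisor of
a rational function $f_i$, normalized so that
\begin{equation}\label{common}
f_1(y_1)=f_2(y_2).
\end{equation}
Thus $\C(y_1)\cap\C(y_2)\neq\C$, and L\"uroth's theorem gives $w$.

\noindent{\bf Proof for b) }
The function in equation (\ref{common}) is of the form $f(w)$ with $f$
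rational. If $\Delta$ is the divisor of $f$, then
$\Delta_i=\psi_i^*\Delta$. Since $\Delta_i$ has support in $A_i$, the
divisor $\Delta$ has support in $B$. So $B$ is not empty, and the image of
the injective map
\begin{equation}\label{iso}
\Q^B\to L\,;\quad\Delta\mapsto(\psi_1^*\Delta,\psi_2^*\Delta)
\end{equation}
contains $L_0$. The image of a single point of $B$ does not lie in $L_0$.
Hence the map (\ref{iso}) is an isomorphism, and $|B|=\dim L\geq\sigma$.

\noindent{\bf Proof for c) }
Put $A_i'=A_i\setminus\psi_i^{-1}(B)$ and $S'=S\setminus w^{-1}(B)$. The
map (\ref{map}) sends $\Q^{A_1'}\oplus\Q^{A_2'}$ into $\Q^{S'}$. It is
injective on this subspace because the map (\ref{iso}) is surjective.
Therefore
\begin{equation}\label{rest}
|A_1'|+|A_2'|\leq|S'| ,
\end{equation}
which is the assertion. \qed

\subsection{Proof of the Main Lemma}

\noindent{\bf Proof for a) }
The hypothesis means that $e_1,e_2\geq2$. We may assume that
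$\sigma\geq4$. We use the notation of Lemma \ref{quot} and of its proof,
and put
$$q=|B|,\qquad d_i=\deg\psi_i,\qquad N=\deg w=e_1d_1=e_2d_2,\qquad
G=(e_1-1)(e_2-1).$$
Then $q\geq4$ and $G\geq1$. Since $X$ is the normalization of a curve of
arithmetic genus $G$ in $\PP^1\times\PP^1$, we have $g\leq G$. The function
$y_2$ has degree $e_1$ over $\C(y_1)$, and degree $d_2$ over the smaller
field $\C(w)$. So $e_1\leq d_2$, that is, $N\geq e_1e_2$. Consequently
\begin{equation}\label{deg}
N-d_1-d_2=N\Big(1-\frac1{e_1}-\frac1{e_2}\Big)\geq e_1e_2-e_1-e_2=G-1 .
\end{equation}

Let $r_1$, $r_2$ and $r$ be the degrees of the parts of the ramification
divisors of $\psi_1$, $\psi_2$ and $w$ which lie over
$\PP^1\setminus B$. The Hurwitz formula gives
\begin{equation}\label{hur}
|\psi_i^{-1}(B)|=(q-2)d_i+2+r_i,\qquad |w^{-1}(B)|=(q-2)N+2-2g+r .
\end{equation}
The ramification divisor of $w$ is the sum of that of $y_i$ and of the
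pull back of that of $\psi_i$. Hence $r\geq e_ir_i$, with equality only if
$y_i$ is unramified outside $w^{-1}(B)$. In particular,
\begin{equation}\label{ram}
r_1+r_2\leq\Big(\frac1{e_1}+\frac1{e_2}\Big)r\leq r .
\end{equation}
We insert (\ref{hur}) into Lemma \ref{quot} c) and use (\ref{deg}) and
(\ref{ram}):
\begin{equation}\label{chain}
\begin{aligned}
\sigma&\leq 2+2g-(q-2)(N-d_1-d_2)+(r_1+r_2-r)\\
&\leq 2+2G-(q-2)(G-1)\\
&=4-(q-4)(G-1)\ \leq\ 4 .
\end{aligned}
\end{equation}

\noindent{\bf Proof for b) }
If $\sigma=4$, then equality holds throughout (\ref{rest}), (\ref{ram}) and
(\ref{chain}). Equality in (\ref{ram}) gives $r=e_1r_1=e_2r_2$. So both
functions $y_i$ are unramified outside $w^{-1}(B)$, and
$|S'|\geq e_i|A_i'|$. With equality in (\ref{rest}) this yields
\begin{equation}\label{eq}
|S'|=|A_1'|+|A_2'|\leq\Big(\frac1{e_1}+\frac1{e_2}\Big)|S'| .
\end{equation}
Suppose first that $e_1=e_2=2$. Then $|A_1'|=|A_2'|$, $d_1=d_2$ and
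$r_1=r_2$. So $|A_1|=|A_2|$ by (\ref{hur}). In all other cases we have
$G>1$ and $1/e_1+1/e_2<1$. Then (\ref{chain}) gives $q=4$, (\ref{ram})
gives $r=r_1=r_2=0$, and (\ref{eq}) gives $A_1'=A_2'=\emptyset$. So
$|A_i|=2d_i+2$ by (\ref{hur}).

\noindent{\bf Proof for c) }
Since $y_2$ is surjective, the hypothesis implies that
$S=y_2^{-1}(A_2)$ and that each fiber of $y_2$ over $A_2$ is one point of
multiplicity $e_2$. We may assume that $0,1,\infty\in A_1$. The divisors of
$y_1$ and $y_1-1$ have support in $S$, so their $e_2$-th multiples are pull
backs under $y_2$ of divisors of degree zero. Hence $y_1^{e_2}$ and
$(y_1-1)^{e_2}$ lie in $\C(y_2)$. So does the quotient of their logarithmic
derivatives with respect to $y_2$, which is $(y_1-1)/y_1$. \qed

\section{Picard constants}

\subsection{Statement of the results}

Let $R$ be an $n$-sheeted algebroid surface, $n\geq2$. In a quotient
$(y-a)/(y-b)$ we drop a factor if the corresponding value is $\infty$.

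\begin{theo}\label{pair}
Let $y_1,y_2\in\M(R)$ be nonconstant, with $n+1\leq p(y_1)\leq p(y_2)$.
Then one of the following holds:
\begin{itemize}
\item[(i)] $y_1$ is a M\"obius transform of $y_2$.
\item[(ii)] $p(y_1)=n+1$ and $p(y_2)=2n$. Moreover, for two distinct
values $a,b$ omitted by $y_1$, the function $(y_1-a)/(y_1-b)$ is the
square of a M\"obius transform of $y_2$.
\item[(iii)] $p(y_1)+p(y_2)\leq2n+4$. In case of equality, $p(y_1)$ and
$p(y_2)$ are equal or are both even.
\end{itemize}
If $p(y_2)=2n$, then (i) or (ii) holds.
\end{theo}

\begin{theo}\label{picard}
Let $y\in\M(R)$ be nonconstant.
\begin{itemize}
\item[(a)] If $p(y)\geq n+2$, then $P(R)=p(y)$.
\item[(b)] If $p(y)\geq n+3$, then every nonconstant meromorphic function
on $R$ which omits at least $n+2$ values is a M\"obius transform of $y$.
\item[(c)] Let $p(y)=n+1$. Then $P(R)=2n$ if and only if $(y-a)/(y-b)$ is
a square in $\M(R)$ for two distinct values $a,b$ omitted by $y$.
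Otherwise $P(R)\leq n+2$ if $n$ is even, and $P(R)\leq n+3$ if $n$ is odd.
\end{itemize}
\end{theo}

\begin{cor}\label{explicit}
Let $\varphi$ be a rational function of degree $n$ which has exactly
$p\geq n+2$ distinct zeros and poles on $\PP^1$. Then for every
nonconstant entire function $H$, the surface $\varphi(y)=e^{H(z)}$ has
Picard constant $p$.
\end{cor}

\noindent{\bf Proof of Corollary \ref{explicit} }
The multiplicities of the zeros and poles add up to $2n<2p$, so one of
them is simple. Apply Lemma \ref{ex} and Theorem \ref{picard} (a). \qed

There is also a version of big Picard type. For transcendental $y$, let
$p^*(y)$ be the number of exceptional values of $y$. Let $P^*(R)$ be the
maximum of $p^*(y)$ over all transcendental $y\in\M(R)$.

\begin{theo}\label{big}
Theorems \ref{pair} and \ref{picard} remain true if all functions are
assumed to be transcendental, omitted values are replaced by exceptional
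values, and $p$, $P$ are replaced by $p^*$, $P^*$.
\end{theo}

\noindent{\bf Remark }
The number $n+2$ in Theorem \ref{picard} (a) cannot be lowered for any
$n\geq2$. Let
$$\varphi(v)=v\prod_{j=1}^{n-1}\frac{v-j}{v+j},$$
and let $R$ be the surface $\varphi(v)=e^z$. By Lemma \ref{ex}, the
function $v$ omits exactly the $2n$ values
$0,\infty,\pm1,\dots,\pm(n-1)$. So $y=v^2$ omits exactly $n+1$ values,
while $P(R)=2n$. Moreover, $R$ is the Riemann surface of $y$. Otherwise $y$
would be defined on a surface with at most $n/2$ sheets, and would omit at
most $n$ values.

\medskip
\noindent{\bf Remark }
Let $k,l\geq1$ and $n=k+l$. On the $n$-sheeted surface
$$y^l\,\frac{y^k+1}{y^k-1}=e^{lz}$$
put $v=e^z/y$. Then
$$v^l=\frac{y^k+1}{y^k-1},\qquad y^k=\frac{v^l+1}{v^l-1},\qquad
v^k\,\frac{v^l+1}{v^l-1}=e^{kz}.$$
Lemma \ref{ex} gives $p(y)=2k+2$ and $p(v)=2l+2$, so that
$p(y)+p(v)=2n+4$. If $k,l\geq2$, then neither function is a rational
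function of the other, since the right hand sides of the first two
equations have simple zeros. This gives two further examples:
\begin{itemize}
\item[(1)] For $k=l\geq2$ both functions omit $n+2$ values. So the bound
$2n+4$ in Theorem \ref{pair} and the number $n+3$ in Theorem \ref{picard}
(b) are sharp for even $n\geq4$.
\item[(2)] For $l=k+1$ we have $p(y)=n+1$ and, by Theorem \ref{picard}
(a), $P(R)=p(v)=n+3$. So the bound $n+3$ in Theorem \ref{picard} (c) is
attained for every odd $n\geq5$.
\end{itemize}
When $p(y)=n+1$ and $P(R)<2n$, we do not give a criterion which separates
the two or three values left possible by Theorem \ref{picard} (c).

\subsection{Proof of Theorems \ref{pair}, \ref{picard} and \ref{big}}

\noindent{\bf Proof of Theorem \ref{pair} }
By Lemma \ref{coef} b), the functions $y_1$ and $y_2$ are transcendental.
Let $A_i$ be the set of all values omitted by $y_i$, and put $p_i=|A_i|$.
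Proposition \ref{model} a), applied to finite subsets, shows that
$p_i\leq2n$.

Suppose first that $y_i=\psi(y_j)$, where $\{i,j\}=\{1,2\}$ and $\psi$ is
rational of degree $e$. If $e=1$, then (i) holds. Let $e\geq2$. The
function $y_j$ omits $\psi^{-1}(A_i)$, so the Hurwitz formula gives
$$2n\geq p_j\geq|\psi^{-1}(A_i)|\geq(p_i-2)e+2\geq2(n-1)+2=2n .$$
Thus $e=2$, $p_i=n+1$ and $p_j=2n$, and both critical values $a,b$ of
$\psi$ lie in $A_i$. Since $n+1<2n$, we have $i=1$. The rational function
$(\psi-a)/(\psi-b)$ has one double zero and one double pole, so it is the
square of a M\"obius transformation. This is (ii).

Suppose now that neither function is a rational function of the other. We
have to prove (iii), and that $p_2<2n$. Both are clear if
$p_1+p_2\leq2n+2$, for then $p_1=p_2=n+1$. So let $p_1+p_2\geq2n+3$. By
Proposition \ref{model} b) and c), we are in the situation of section 2
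with $|S|\leq2n$. The Main Lemma \ref{main} a) gives
$$p_1+p_2\leq|S|+4\leq2n+4,$$
and part b) gives the assertion on equality. Finally, $p_2=2n$ would imply
$p_2\geq|S|$. As $p_1\geq3$, part c) would make $y_1$ a rational function
of $y_2$, contrary to our assumption. \qed

\noindent{\bf Proof of Theorem \ref{picard} }
Suppose that two functions each omit at least $n+2$ values, and that one
of them omits at least $n+3$. Then (ii) and (iii) in Theorem \ref{pair}
are impossible, so the two functions are M\"obius transforms of each
other. This proves (b). It also proves (a), since a function which omits
more values than $y$ cannot be a M\"obius transform of $y$.

For (c), suppose that $(y-a)/(y-b)=v^2$. The function $v^2$ omits $0$,
$\infty$ and $n-1$ further values. So $v$ omits $2n$ values, and
$P(R)=2n$. Conversely, let $p(v)=2n$, and apply Theorem \ref{pair} to $y$
and $v$. Case (i) is impossible because $n+1<2n$, so (ii) holds. Finally,
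if $n+1<p(v)<2n$, then (iii) holds for $y$ and $v$. Hence $p(v)\leq n+3$,
and equality requires $n+1$ to be even. \qed

\noindent{\bf Proof of Theorem \ref{big} }
Proposition \ref{model} was proved for exceptional values of
transcendental functions. If $a$ is exceptional for $\psi(y)$, then every
point of $\psi^{-1}(a)$ is exceptional for $y$. Moreover, a square root of
a transcendental function is transcendental. So the two preceding proofs
apply word for word, except that Lemma \ref{coef} b) is no longer needed.
\qed

{\small
\begin{thebibliography}{99}

\bibitem{Ao} H. Aogai, Picard constant of a finitely sheeted covering
surface, K\=odai Math. Sem. Rep. 25 (1973).

\bibitem{Bo} E. Borel, Sur les z\'eros des fonctions enti\`eres, Acta
Math. 20 (1897).

\bibitem{GSW} J. Guo, C.-L. Sun and J. T.-Y. Wang, On the $d$-th roots of
exponential polynomials, Int. Math. Res. Not. (2021).

\bibitem{HN} G. Hiromi and K. Niino, On a characterization of regularly
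branched three-sheeted covering Riemann surfaces, K\=odai Math. Sem. Rep.
17 (1965).

\bibitem{Ka} Y. Kawamata, Characterization of abelian varieties,
Compositio Math. 43 (1981).

\bibitem{NT} K. Niino and K. Tohge, Some functional equations and Picard
constants of algebroid surfaces, J. Math. Soc. Japan 48 (1996).

\bibitem{NWY} J. Noguchi, J. Winkelmann and K. Yamanoi, Degeneracy of
holomorphic curves into algebraic varieties, J. Math. Pures Appl. 88
(2007).

\bibitem{Oz1} M. Ozawa, On complex analytic mappings, K\=odai Math. Sem.
Rep. 17 (1965).

\bibitem{Oz2} M. Ozawa, On ultrahyperelliptic surfaces, K\=odai Math. Sem.
Rep. 17 (1965).

\bibitem{OS1} M. Ozawa and K. Sawada, Three-sheeted algebroid surfaces
whose Picard constants are five, Kodai Math. J. 17 (1994).

\bibitem{OS2} M. Ozawa and K. Sawada, Picard constants of four-sheeted
algebroid surfaces I, II, Kodai Math. J. 18 (1995).

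\bibitem{Sa1} K. Sawada, Picard constants of three-sheeted algebroid
surfaces with $p(y)=5$, Kodai Math. J.

\bibitem{Sa2} K. Sawada, Picard constants of $n$-sheeted algebroid
surfaces, Kodai Math. J.

\bibitem{ST} K. Sawada and K. Tohge, A remark on three-sheeted algebroid
surfaces whose Picard constants are five, Kodai Math. J. 18 (1995).

\bibitem{Se} H. L. Selberg, Algebroide Funktionen und Umkehrfunktionen
Abelscher Integrale, Avh. Norske Vid. Akad. Oslo 8 (1934).

\end{thebibliography}
}

\end{document}
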